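\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
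\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\title[Algebraicity of Floer sheaves and non-degeneracy]{Algebraicity of Floer homology sheaves with and without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The torus $H^1(M,\bG_m)$ acts on the Lagrangian branes of a symplectic manifold $M$ by flux and local systems. Kartal proved that the groups $HF(L,\phi_z(L'))$ are the fibers of an algebraic complex when $M$ is Weinstein, and when $M$ is closed, (negatively) monotone and non-degenerate with Bohr--Sommerfeld generators. We remove the Bohr--Sommerfeld hypothesis. Without monotonicity, we show that these groups are pulled back, along an analytic homomorphism, from an algebraic family over a commutative algebraic group. Hence their ranks are bounded, and are eventually periodic along the iterates of any symplectomorphism isotopic to the identity.

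We then show that non-degeneracy cannot be removed. We construct Liouville manifolds and closed negatively monotone manifolds in which the rank jumps infinitely often along a symplectic flow, and others in which it is unbounded.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Motivation}
Let $(M,\omega)$ be a closed symplectic manifold and let $\Lambda=\bC((T^\bR))$. Write $G=H^1(M,\bG_m)$, an algebraic torus over $\Lambda$, and let $U\subset G$ be the subgroup of points of valuation zero. Every $z\in G$ has the form $T^{[\alpha]}u$, with $\alpha$ a closed $1$-form and $u\in U$. It acts on a Lagrangian brane $L$ by the time one map of the flow $\phi^t_\alpha$ of $\alpha$, followed by a twist with the local system $u$. The result $\phi_z(L)$ is well defined up to Hamiltonian isotopy.

Family Floer theory shows that $HF(L,\phi_z(L'))$ depends analytically on $z$. The dependence need not be algebraic: a circle in $T^2$ returns to itself infinitely often under translation. Kartal \cite[Theorem 1.1]{K} proved algebraicity for Weinstein manifolds, and for closed $M$ under three hypotheses:
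\begin{itemize}
\item[(a)] $M$ is monotone or negatively monotone;
\item[(b)] $M$ is non-degenerate, i.e.\ the open-closed map hits the unit;
\item[(c)] the Fukaya category is generated by Bohr--Sommerfeld monotone Lagrangians.
\end{itemize}
The conclusion involves only two Lagrangians, and (a) already excludes $T^2$. The statement one would most like is therefore that (a) alone suffices. In this paper we examine each hypothesis. We prove that (c) is unnecessary, we find the form the theorem takes without (a), and we show that it is false without (b).

\subsection{Algebraicity of the sheaf of Floer homologies}
Branes are closed and tautologically unobstructed, and complexes are $\bZ/2$-graded. See Section \ref{sec:background} for conventions.

\begin{thm}\label{thm:main}
Let $M$ satisfy Assumption \ref{assump}.
\begin{enumerate}
\item There are a connected commutative algebraic group $\cA$ over $\Lambda$, an analytic homomorphism $\rho:G\to\cA$ and a surjective \'etale map $p:Y\to\cA$ with the following property. For all branes $L,L'$ there is a finite complex of algebraic vector bundles on $Y$ whose restriction to $y$ has cohomology $HF(L,\phi_z(L'))$ whenever $p(y)=\rho(z)$.
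\item Suppose $[\omega]=\tau c_1(M)$ for some $\tau\in\bR$. Then for all branes $L,L'$ there is a finite complex of algebraic vector bundles on $G$ itself whose restriction to each $z$ has cohomology $HF(L,\phi_z(L'))$.
\end{enumerate}
\end{thm}

\begin{assump}\label{assump}
$M$ is closed, and there are finitely many branes $L_i$ which span a homologically smooth category $\cF$ and split generate every brane.
\end{assump}

Non-degeneracy implies this assumption; see \cite{Ab,Ga,AFOOO} and \cite[\S2.2]{K}. Thus part (2) is the closed case of Kartal's theorem without hypothesis (c). For $M=T^2$, the map $\rho$ in part (1) is a product of Tate uniformizations.

\begin{cor}\label{cor:periodic}
Under Assumption \ref{assump}, fix branes $L,L'$. The rank of $HF(L,\phi(L'))$ is bounded as $\phi$ ranges over $Symp^0(M,\omega)$. For each such $\phi$, the rank of $HF(L,\phi^k(L'))$ agrees with a periodic function of $k\in\bZ$ outside a finite set.
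\end{cor}

\begin{rk}
For non-monotone $M$, the second claim was proved for $\phi$ of generic flux in \cite{Kp}, by $p$-adic methods. The statement for all $\phi$ is anticipated in \cite[Remark 1.6]{K}.
\end{rk}

\subsection{Failure of algebraicity without non-degeneracy}

\begin{thm}\label{thm:counter}
For $d=1,2$ there is a closed symplectic manifold $(M,\omega)$ of dimension $4d+4$, with $[\omega]=-c_1(M)$ and $\omega|_{\pi_2(M)}=0$, carrying a brane $L$ and a closed $1$-form $\alpha$ such that
\[
\dim HF(L,\phi^t_\alpha(L))=
\begin{cases}
0&t\notin\bZ,\\
12&t\in\bZ,\ d=1,\\
48|t|&t\in\bZ\setminus\{0\},\ d=2.
\end{cases}
\]
The same ranks occur in Liouville manifolds of finite type of the same dimensions.
\end{thm}

The class $[\alpha]$ is proportional to an integral class. The locus where $HF\neq0$ therefore meets a subgroup $\bG_m\subset G$ in an infinite proper subset, and is not algebraic. So hypothesis (a) alone does not give algebraicity, and ``Weinstein'' cannot be weakened to ``Liouville''. For $d=1$ we have $\phi^1_\alpha(L)=L$ and $[\alpha|_L]\neq0$, so the results on stabilizers and flux \cite[Theorem 1.7, Corollary 1.8]{K} do not extend either. For $d=2$, both conclusions of Corollary \ref{cor:periodic} fail. By Theorem \ref{thm:main}, neither closed manifold satisfies Assumption \ref{assump}.

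The Liouville examples are built with a hyperbolic toral automorphism, as are the non-Weinstein domains of Mitsumatsu \cite{Mi} and Huang \cite{Hu}. To obtain closed examples we refine the symplectic caps of Lisca--Mati\'c, Conway--Etnyre and Lazarev \cite{LM,CoE,La} so as to control $c_1$, $H^1$ and the areas of discs.

\subsection{Algebraic hulls and geometricity}
Write $h_K$ for the right Yoneda module of a brane $K$ over $\cF$. Theorem \ref{thm:main} follows from the next statement, which extends \cite[Theorem 1.15]{K} in the closed case.

\begin{thm}[Main abstract theorem]\label{thm:abstract}
Let $M$ satisfy Assumption \ref{assump}.
\begin{enumerate}
\item There are $\cA,\rho,p$ as above, with $Y$ affine, and a perfect family $\fQ$ of invertible $\cF$-bimodules over $Y$, such that $h_K\otimes_\cF\fQ|_y\simeq h_{\phi_z(K)}$ for every brane $K$ whenever $p(y)=\rho(z)$.
\item If $[\omega]=\tau c_1(M)$, there is a perfect family $\fM^{alg}$ of invertible bimodules over $G$ such that $h_K\otimes_\cF\fM^{alg}|_z\simeq h_{\phi_z(K)}$ for all $K$ and $z$.
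\end{enumerate}
\end{thm}

In \cite{K}, as in the work of Auroux and Smith on surfaces \cite{AS}, the disc counts are finite and the algebraic action is given by explicit formulae. Our disc counts are infinite, so we start only with the action of $U$. Smoothness of $\cF$ places this action inside an algebraic group of bimodules. Algebraic groups of autoequivalences are familiar in the $\bZ$-graded setting \cite{Ye,TV}, and their relation to flux is a theme of Seidel's work \cite{Se}. We use constructible sets, which are insensitive to the grading. In the monotone case, a one-parameter group of automorphisms of $\Lambda$ acts on this algebraic group and forces it to be linear. The passage from small flux to arbitrary flux follows Kartal's argument.

\subsection{Remaining questions}
We do not know whether non-degeneracy can be dropped for \emph{positively} monotone $M$, or in dimensions $4$ and $6$. We also do not know whether $\cA$ can always be taken semiabelian.

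\subsection{Outline of the paper}
Section \ref{sec:background} collects background. Section \ref{sec:hull} constructs the algebraic group and shows that it realizes flux. Section \ref{sec:monotone} treats the monotone case and proves the positive results. Sections \ref{sec:liouville} and \ref{sec:closed} prove Theorem \ref{thm:counter}, and can be read independently of the rest. Appendix \ref{sec:appendix} contains two lemmas on affinoid domains.

\section{Background on Fukaya categories and families}\label{sec:background}
\subsection{Reminders on Fukaya categories}
We use the framework of \cite[\S2.2]{K}. A \textbf{brane} is a closed oriented spin Lagrangian, together with an almost complex structure for which it bounds no non-constant holomorphic disc, and a rank one unitary local system (one with holonomy of valuation zero). The operations $\mu^k$ count rigid perturbed holomorphic polygons $u$, weighted by holonomy and by $T^{E(u)}$, where $E$ is the topological energy. We only consider $M$ for which these counts define the Fukaya category without virtual techniques; for instance, $\omega|_{\pi_2(M)}=0$ or $c_1(M)=0$ is enough. Under Assumption \ref{assump},
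\begin{equation}\label{eq:yoneda}
HF(L,L')\cong H^*\hom(h_L,h_{L'}).
\end{equation}

Identify $G$ with $\bG_m^b$. For $\epsilon\geq0$ let $S_\epsilon\subset G$ be the affinoid domain $\{|\val z_i|\leq\epsilon\}$, and let $R_\epsilon$ be the ring of Laurent series converging on it. Thus $S_0=U$. We use two standard facts. Neither involves monotonicity or the Bohr--Sommerfeld condition.

\begin{fact}[{\cite[Lemma 2.6 and proof of Lemma 3.12]{K}}]\label{fact:unitary}
Twisting by $u\in U$ is a strict autoequivalence $\Phi_u$ of the Fukaya category. The graph bimodules of the $\Phi_u$ are the fibers of a family $\fM$ over $R_0$ with $\fM(L_i,L_j)=CF(L_i,L_j)\otimes R_0$. They satisfy $\fM|_1\simeq\cF$, $\fM|_u\otimes_\cF\fM|_{u'}\simeq\fM|_{uu'}$ and $h_K\otimes_\cF\fM|_u\simeq h_{\phi_u(K)}$.
\end{fact}

The structure maps of $\fM$ converge in $R_0$ by Gromov compactness.

\begin{fact}[Fukaya's trick, {\cite[Lemma 3.9, Corollary 3.10]{K}}]\label{fact:trick}
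For every brane $K$ there are $\epsilon>0$ and a family of modules $h_K^{an}$ over $R_\epsilon$, with $h_K^{an}(L_i)=CF(L_i,K)\otimes R_\epsilon$, such that $h_K^{an}|_z\simeq h_{\phi_z(K)}$ for all $z\in S_\epsilon$.
\end{fact}

Monotonicity will enter only through the following identity.

\begin{lem}\label{lem:energy}
Suppose $[\omega]=\tau c_1(M)$. There are closed $1$-forms $\beta_i$ on $L_i$, and a real number $a(x)$ for each chord $x$, such that every rigid polygon $u$ with inputs $x_1,\dots,x_k$ and output $y$ satisfies
\[
E(u)=\frac\tau2+\int_{\partial u}\beta+\sum_ja(x_j)-a(y).
\]
Here $\beta_i$ is integrated over the boundary arcs which lie on $L_i$.
\end{lem}
\begin{proof}
Choose a unitary connection on $\det_\bC TM$ with Chern form $c$, and write $\omega=\tau c+d\theta$. The orientation of $L_i$ gives a unit section of $\det_\bC TM|_{L_i}$. Let $\eta_i$ be its connection form, normalized so that $d\eta_i=c|_{L_i}$. Then $\beta_i=\theta|_{L_i}+\tau\eta_i$ is closed.

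Write $\equiv$ for equality up to terms of the form $\sum_j a(x_j)-a(y)$. Stokes' theorem and the index formula \cite[\S11]{SeB} give
\[
E(u)\equiv\tau\int u^*c+\int_{\partial u}\theta,\qquad
\ind D_u\equiv2\Big(\int u^*c-\int_{\partial u}\eta\Big).
\]
Rigidity means $\ind D_u=2-k$. Taking $a$ constant shows that $2-k\equiv1$.
\end{proof}

\subsection{Families of objects}
A \textbf{family} over a commutative $\Lambda$-algebra $R$, or over $\Spec R$, is an $R$-linear module or bimodule over $\cF$ \cite{Se}. We work in the derived category, and restrictions are derived. A family is \textbf{perfect} if it is a retract of a finite twisted complex of constant Yoneda (bi)modules; equivalently, if it is a compact object. Since $\cF$ is proper, convolution preserves perfectness, and the morphism complex of two perfect families is perfect over $R$ and commutes with base change.

A twisted complex, an idempotent $e$ on it, and a homotopy from $e^2$ to $e$ involve finitely many elements of $R$. Hence every perfect family \textbf{spreads out}: it is the base change of a perfect family over a finitely generated subalgebra of $R$.

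Call an affine scheme \textbf{good} if it is a smooth variety or is \'etale over some $\Spec R_\epsilon$. Good schemes are regular, Jacobson and finite dimensional, and their closed points are defined over $\Lambda$. ``Point'' always means closed point. Over a good scheme, a complex with finitely generated cohomology is quasi-isomorphic to an iterated cone of finitely generated projective modules. To see this, map a free module onto the cohomology, take the cone, and induct on projective dimension. Since $\cF$ is smooth, it follows that a family with finitely generated cohomology is perfect \cite[\S2.4]{K}. In particular $h_K$, $h_K^{an}$ and $\fM$ are perfect. So is every invertible bimodule.

\begin{lem}\label{lem:iso}
Let $\fN,\fN'$ be perfect families over $S$.
\begin{enumerate}
\item Suppose $S$ is good and $\dim H^*\hom(\fN|_s,\fN'|_s)$ is constant. Then $H^*\hom(\fN,\fN')$ is locally free and commutes with restriction to points, and every isomorphism $\fN|_s\simeq\fN'|_s$ extends to a Zariski neighborhood of $s$.
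\item If $S$ is any affine variety, then $\{s:\fN|_s\simeq\fN'|_s\}$ is constructible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Represent $\hom(\fN,\fN')$ by a finite complex of projectives. Its differential has constant rank on a reduced scheme, so its kernel and image are subbundles. This gives the first claim, and lets us lift an isomorphism at $s$ to a morphism of families. The finitely many complexes underlying the cone are acyclic at $s$, hence near $s$.

(2) Stratify $S$ by smooth affine varieties to which (1) applies. The set is open in each stratum.
\end{proof}

\subsection{Constructible sets}
A map is \textbf{constructible} if its graph is. Besides Chevalley's theorem and the constructibility of fiber dimension, we use the following facts, valid over any algebraically closed field of characteristic zero. See \cite[\S3.2, \S7.4]{Ma}.

\begin{fact}\label{fact:constructible}
\begin{enumerate}
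\item A constructible map, defined on a dense subset of an irreducible variety, is a morphism on a dense open subset.
\item The classes of a constructible equivalence relation are the fibers of a constructible map to an affine space.
\item (Weil, van den Dries, Hrushovski.) A constructible set with a constructible group law is constructibly isomorphic to an algebraic group.
\item Constructible subgroups of algebraic groups are closed. Bijective homomorphisms of algebraic groups are isomorphisms.
\end{enumerate}
\end{fact}

\section{The algebraic hull of the unitary action}\label{sec:hull}
\subsection{Construction of the group}
Let $\Pic\cF$ be the group of quasi-isomorphism classes of invertible bimodules. By Fact \ref{fact:unitary}, $\fm(u)=\fM|_u$ defines a homomorphism $\fm:U\to\Pic\cF$.

\begin{prop}\label{prop:hull}
There is a subgroup $\cG\subset\Pic\cF$, with the structure of a connected commutative algebraic group, such that:
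\begin{enumerate}
\item there are an affine $Y$, a surjective \'etale map $p:Y\to\cG$, and a perfect family $\fQ$ over $Y$ such that $\fQ|_y$ has class $p(y)$;
\item for every perfect family of bimodules $\fN$ over an affine variety $S$, the set $\{(s,g):\fN|_s\simeq g\}$ is constructible in $S\times\cG$;
\item $\fm(U)$ is a dense subgroup of $\cG$, and $\fm$ is induced by a morphism $\Spec R_0\to\cG$.
\end{enumerate}
\end{prop}
\begin{proof}
Spread $\fM$ out to a perfect family $\fP$ over the spectrum $V$ of a finitely generated subalgebra of $R_0$. Then $V$ is irreducible, and the natural map $f:U\to V$ sends every non-empty Zariski open set to a dense set. By Lemma \ref{lem:iso}, any isomorphism relation between convolutions of fibers of $\fP$ is a constructible condition on the parameters. In particular, the set of $v$ such that $\fP|_v$ has an inverse of the form $\fP|_w$ is constructible. It contains $f(U)$, hence a dense open set $V'$.

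By Fact \ref{fact:constructible}(1),(2), after shrinking $V'$ there is a morphism on $V'$ whose fibers are the isomorphism classes of the bimodules $\fP|_v$. Its image $X$ is a constructible set with irreducible closure, and we regard $X$ as a subset of $\Pic\cF$. For each $g\in\Pic\cF$, multiplication by $g$ is a constructible bijection $X\cap g^{-1}X\to gX\cap X$. Such bijections preserve dimension. Therefore
\[
\cG_0=\{g\in\Pic\cF:\ \dim(X\cap g^{-1}X)=\dim X\}
\]
is a subgroup. It contains each $\fm(u)$, because $X\cap\fm(u)^{-1}X$ contains the dense set of all $\fm(z)$ with $f(z),f(uz)\in V'$.

Every element of $\cG_0$ lies in $XX^{-1}$, so has the form $\fP|_v\otimes_\cF\fP|_w$. The set $D\subset V\times V$ of pairs for which this convolution lies in $\cG_0$ is constructible, since it is defined by a condition on fiber dimension. Equality and multiplication in $\cG_0$ are constructible relations on $D$. By Fact \ref{fact:constructible}(2),(3), $\cG_0$ is an algebraic group for which the surjection $D\to\cG_0$ is constructible. Let $\cG$ be the closure of $\fm(U)$. It is commutative, and it is connected because $U$ is divisible.

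The preimage of $\cG$ in $D$ maps constructibly onto $\cG$. By Fact \ref{fact:constructible}(1) and generic smoothness, it contains a locally closed affine subvariety which is \'etale over $\cG$. This subvariety carries the required family. Finitely many translates of its image cover $\cG$, and convolving the family with the corresponding bimodules gives (1).

Part (2) follows from Lemma \ref{lem:iso} applied over $S\times Y$. Applied to $\fP$, it shows that $\fm$ is tame in the sense of Appendix \ref{sec:appendix}. Lemma \ref{lem:tame} now gives (3).
\end{proof}

\subsection{Geometricity}
The group $\cG$ acts by convolution on isomorphism classes of modules. For a brane $K$, let $H_K\subset\cG$ be the stabilizer of $h_K$. It is constructible by Lemma \ref{lem:iso}, hence closed.

By an \textbf{analytic homomorphism} from $G$ to an algebraic group we mean a homomorphism which is induced on some $S_\epsilon$, $\epsilon>0$, by a morphism from $\Spec R_\epsilon$. It is then rigid analytic on all of $G$. Note that $U$ is dense in $\Spec R_\epsilon$ and $S_\epsilon$ generates $G$. So an analytic homomorphism is determined by its restriction to $U$, and it lands in any closed subgroup containing the image of $U$.

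\begin{prop}\label{prop:geometric}
For every brane $K$, the map $\fm:U\to\cG/H_K$ extends to an analytic homomorphism $\rho_K:G\to\cG/H_K$, and $h_{\phi_z(K)}\simeq h_K\cdot\rho_K(z)$ for all $z\in G$.
\end{prop}
\begin{proof}
Spread $h_K^{an}$ out to a family $\fN$ over a variety $V$. By Lemma \ref{lem:iso} and Proposition \ref{prop:hull}(1), the relation $\fN|_v\simeq h_K\cdot g$ is constructible in $V\times\cG$. Thus the set of $z\in S_\epsilon$ for which $h_{\phi_z(K)}$ lies in the orbit $h_K\cdot\cG$ is constructible. It contains $U$, so by Lemma \ref{lem:transfer} it is all of $S_\epsilon$ once we decrease $\epsilon$. We obtain a tame map $g:S_\epsilon\to\cG/H_K$, extending $\fm$, with
\begin{equation}\label{eq:local}
h_{\phi_z(K)}\simeq h_K\cdot g(z)\qquad(z\in S_\epsilon).
\end{equation}

The identity $g(zw)=g(z)g(w)$ defines a constructible subset of $S_{\epsilon/2}\times S_{\epsilon/2}$ containing $U\times U$. By Lemma \ref{lem:transfer} it holds for all $z,w\in S_\epsilon$ after a further decrease of $\epsilon$. Since $G=U\times\bR^b$, the formula $\rho_K(uT^\nu)=g(u)g(T^{\nu/k})^k$, for $k\gg0$, extends $g$ to a homomorphism. It is analytic by Lemma \ref{lem:tame}.

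Let $Z\subset G$ be the set of $z$ with $h_{\phi_z(K)}\simeq h_K\cdot\rho_K(z)$. Fix $z\in G$ and apply \eqref{eq:local} to $K'=\phi_z(K)$, with some $\epsilon'>0$. If $h_{K'}\notin h_K\cdot\cG$, then $zS_{\epsilon'}$ misses $Z$. Otherwise $H_{K'}=H_K$ by commutativity, so $\rho_{K'}=\rho_K$, and $zS_{\epsilon'}$ is contained either in $Z$ or in its complement. Hence $Z$ is the preimage under $\val$ of a non-empty open and closed subset of $\bR^b$, and $Z=G$.
\end{proof}

\section{Algebraicity of the Floer homology sheaf}\label{sec:monotone}
\subsection{Linearity in the monotone case}

\begin{prop}\label{prop:linear}
If $[\omega]=\tau c_1(M)$, then $\fm$ extends to a homomorphism of algebraic groups $G\to\cG$.
\end{prop}
\begin{proof}
For $s\in\bR$, define an automorphism of $\Lambda$ by $\sigma_s(\sum c_rT^r)=\sum c_re^{sr}T^r$. These automorphisms form an action of $\bR$ with fixed field $\bC$.

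\emph{Step 1: the action lifts to $\cG$.}
Let $\widetilde\cF$ be the category of all pairs $(L_i,\xi)$, with $\xi$ a unitary local system on $L_i$ and with Floer data independent of $\xi$. It is Morita equivalent to $\cF$ by Assumption \ref{assump}. Let $e^{s\beta_i}$ denote the trivial line bundle with parallel transport $\exp(s\int\beta_i)\in\bC^*$, which is a unitary local system. Define a $\sigma_s$-semilinear bijection on objects and morphisms by
\[
F_s(L_i,\xi)=(L_i,\sigma_s\xi\otimes e^{s\beta_i}),\qquad F_s(c\,x)=\sigma_s(c)e^{sa(x)}x.
\]
Lemma \ref{lem:energy} says precisely that
\[
F_s\mu^k(x_k,\dots,x_1)=e^{s\tau/2}\mu^k(F_sx_k,\dots,F_sx_1).
\]
The factor $e^{s\tau/2}$ does not depend on $k$. Multiplying all structure maps of a category and of its bimodules by one constant preserves the $A_\infty$-equations, quasi-isomorphisms, convolutions, and the diagonal and Yoneda bimodules. So transport along $F_s$, followed by this rescaling, defines an action $\theta_s$ of $\bR$ on the group $\Pic\cF$. Since $F_s\Phi_u=\Phi_{\sigma_su}F_s$, we have $\theta_s\fm(u)=\fm(\sigma_su)$.

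Write $\sigma=\sigma_s$, and denote conjugate varieties by a superscript. Transporting $\fQ$ gives a perfect family over $Y^\sigma$ with fiber $\theta_s(p(y))$ at $\sigma(y)$. By Proposition \ref{prop:hull}(2), the subgroup
\[
\{(\sigma g,g'):\theta_sg=g'\}\subset\cG^\sigma\times\cG
\]
is constructible, hence closed. Both of its projections are injective with dense image, so both are isomorphisms. Thus $\theta_s$ is a $\sigma_s$-semilinear automorphism of the algebraic group $\cG$. It fixes $\fm(\zeta)$ for every $\zeta\in(\bC^*)^b\subset U$. These points are dense in $\cG$, since $(\bC^*)^b$ is dense in $\Spec R_0$.

\emph{Step 2: $\cG$ is linear.}
Let $\cB$ be the abelian variety obtained by dividing $\cG$ by its maximal connected linear subgroup. The action descends to $\cB$. The symmetric line bundles on $\cB$ form a finitely generated abelian group. Its automorphism group is residually finite, so $\bR$ acts on it trivially. The complete linear system of a symmetric very ample bundle therefore gives an embedding $\cB\subset\mathbb P^N$ for which the action extends semilinearly to $\mathbb P^N$.

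The fixed points are dense in $\cB$, so they contain a projective frame. In the coordinates given by this frame, $\theta_s$ acts as $\sigma_s$ on each coordinate. Hence the image of each $\zeta\in(\bC^*)^b$ has complex coordinates.

Pull back a ratio of two coordinates to $\Spec R_0$ and write it as $f/g$, where $f,g\in R_0$ and the larger of their Gauss norms is $1$. Let $\bar f,\bar g\in\bC[z^{\pm1}]$ be their reductions. If $g(\zeta)\neq0$, then $f(\zeta)=cg(\zeta)$ for some $c\in\bC$, and so $\bar f(\zeta)=c\bar g(\zeta)$. Thus $g(f\bar g-g\bar f)$ vanishes on $(\bC^*)^b$, which forces $f/g=\bar f/\bar g$. It follows that the function field of $\cB$ embeds in $\Lambda(z_1,\dots,z_b)$. A unirational abelian variety is a point, so $\cG$ is linear.

\emph{Step 3.}
Embed $\cG$ in a general linear group and expand $\fm(z)=\sum_{v\in\bZ^b}A_vz^v$. The identity $\fm(zw)=\fm(z)\fm(w)$ says that the matrices $A_v$ are orthogonal idempotents. Only finitely many can be non-zero, so $\fm$ extends algebraically to $G$. The extension lands in $\cG$ because $U$ is dense in $G$.
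\end{proof}

\subsection{Descent to the torus}
So far we have a family of bimodules only \'etale locally on $G$. The obstruction to gluing is a Brauer class, and the family $\fM$ over $U$ forces it to vanish.

\begin{prop}\label{prop:descent}
If $\fm$ extends to an algebraic homomorphism $G\to\cG$, there is a perfect family $\fM^{alg}$ over $G$ whose fiber at each $z$ has class $\fm(z)$.
\end{prop}
\begin{proof}
For a good scheme $S$ over $G$, consider the groupoid of perfect families over $S$ whose fibers have the classes prescribed by $\fm$. Its morphisms are the isomorphisms in the derived category. They form \'etale sheaves, because $H^0\hom$ commutes with flat base change. Objects exist \'etale locally by Proposition \ref{prop:hull}(1), and any two are locally isomorphic by Lemma \ref{lem:iso}(1).

Let $Z$ be the even part of $HH^*(\cF)$, a finite dimensional commutative algebra. For an object $\fN$, the natural map $Z\otimes\cO(S)\to H^0\hom(\fN,\fN)$ is an isomorphism at each point, since the fibers of $\fN$ are invertible. By Lemma \ref{lem:iso}(1) it is an isomorphism. The associated stack on $G$ is therefore a gerbe banded by $(Z\otimes\cO)^\times\cong\bG_m^c\times\bG_a^{c'}$. As $G$ is affine, its class lies in $H^2_{et}(G,\bG_m)^c$. This class vanishes on $\Spec R_0$, where $\fM$ is a global object.

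We claim that $H^2_{et}(G,\bG_m)\to H^2_{et}(\Spec R_0,\bG_m)$ is injective. The first group is torsion. By the Kummer sequence, and the invariance of \'etale cohomology with finite coefficients under extension of algebraically closed fields, each of its elements comes from a class $\gamma$ on the complex torus $G_\bC$. Suppose $\gamma$ vanishes over $R_0$. Then its Severi--Brauer variety over $\bC(z)$ has a point over $\operatorname{Frac}R_0$. The Gauss valuation of this field is trivial on $\bC(z)$ and has residue field $\bC(z)$. By properness the variety has a $\bC(z)$-point. Since $H^2_{et}(G_\bC,\bG_m)$ injects into the Brauer group of $\bC(z)$, we get $\gamma=0$.

So the gerbe is neutral. This gives an affine \'etale cover $q:S\to G$ and an object $\fN$ over $S$ with a descent datum in the derived category. It remains to show that this datum is effective.

As $q$ is \'etale, $\fN$ is a retract of $q^*q_*\fN$. The family $q_*\fN$ is a filtered homotopy colimit of perfect families, and $\fN$ is compact. So $\fN$ is a retract of $q^*\fP$ for some perfect $\fP$ over $G$. The modules
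\[
H^0\hom(\fN,q^*\fP),\qquad H^0\hom(q^*\fP,\fN),\qquad H^0\hom(\fN,\fN)
\]
carry ordinary descent data compatible with composition, and they descend to $\cO(G)$. By faithful flatness, $1_\fN=\sum_{i=1}^rb_ia_i$ for descended elements $a_i$ of the first module and $b_i$ of the second. The matrix $(a_ib_j)$ is then the pullback of an idempotent in $H^0\hom(\fP^{\oplus r},\fP^{\oplus r})$. The image $\fM^{alg}$ of this idempotent satisfies $q^*\fM^{alg}\simeq\fN$.
\end{proof}

\subsection{Proofs of the positive results}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
The intersection $H$ of all the closed subgroups $H_K$ equals a finite intersection $H_{K_1}\cap\dots\cap H_{K_l}$. Put $\cA=\cG/H$, a closed subgroup of $\prod_j\cG/H_{K_j}$. The analytic homomorphism $\rho=(\rho_{K_j})_j$ maps $U$, and hence $G$, into $\cA$. For any brane $K$, its projection to $\cG/H_K$ agrees with $\rho_K$ on $U$, hence everywhere.

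The composite $Y\to\cG\to\cA$ is smooth and surjective. Replace $Y$ by a finite disjoint union of locally closed affine subvarieties on which it is \'etale and still surjective. Part (1) now follows from Proposition \ref{prop:geometric}.

For (2), take the family given by Propositions \ref{prop:linear} and \ref{prop:descent}. The composite $G\to\cG\to\cG/H_K$ agrees with $\rho_K$ on $U$, hence everywhere, and Proposition \ref{prop:geometric} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complex $\hom(h_L\otimes\cO(Y),h_{L'}\otimes_\cF\fQ)$ is perfect over a smooth affine variety. It is therefore quasi-isomorphic to a finite complex of vector bundles, which has the required fibers by \eqref{eq:yoneda}. For (2), use $\fM^{alg}$ in place of $\fQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
The function $r(g)=\dim H^*\hom(h_L,h_{L'}\cdot g)$ on $\cA$ is Zariski upper semicontinuous, because its pullback to $Y$ is. In particular it is bounded. If $[\alpha]$ is the flux of a path from the identity to $\phi$ and $g=\rho(T^{[\alpha]})$, then $\dim HF(L,\phi^k(L'))=r(g^k)$.

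Choose $N>0$ such that the closure $\cA'$ of $g^{N\bZ}$ is connected. On each coset $g^j\cA'$, the function $r$ is constant off a proper closed subset. We now use the following form of the Skolem--Mahler--Lech theorem \cite[Theorem 7]{CS}: in a connected commutative algebraic group in characteristic zero, every infinite subset of a dense cyclic subgroup is dense. It shows that $r(g^{j+Nk})$ is independent of $k$, with finitely many exceptions.
\end{proof}

\section{Liouville manifolds with non-algebraic Floer sheaves}\label{sec:liouville}
The ranks in Theorem \ref{thm:counter} behave like those of a section of a Lagrangian torus fibration, on $T^2$ for $d=1$ and on a nilmanifold of Kodaira--Thurston type for $d=2$. We realize these closed manifolds as coisotropic reductions of Liouville manifolds, in such a way that the relevant $1$-forms extend.

\subsection{The manifolds}
We use two closed integral affine manifolds $B=\bR^d/\Gamma$, each with a closed $1$-form $\beta$ having integral periods.
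\begin{itemize}
\item For $d=1$, let $\Gamma=\bZ$ act by translations and let $\beta=dx$.
\item For $d=2$, let $\Gamma\cong\bZ^2$ be generated by
\[
(x,y)\mapsto(x+1,y),\qquad(x,y)\mapsto(x+2y+1,y+1).
\]
In the coordinates $(x-y^2,y)$ these are the unit translations. Let $\beta=dx-2y\,dy$.
\end{itemize}
Identify $\bR^d$ with the hyperplane $\{\ell=1\}\subset\bR^{d+1}$, where $\ell$ is the last coordinate. Then $\Gamma$ becomes a unipotent subgroup of $GL_{d+1}(\bZ)$ preserving $\ell$.

Let $\psi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\kappa^{\pm1}$. Write $e=(1,0)$ as a sum $e_++e_-$ of corresponding eigenvectors. Put $\bE=\bR^{d+1}\otimes\bR^2$, with its standard lattice, and write its points as $p=v\otimes e_++w\otimes e_-$. The group $\Pi=\Gamma\times\langle\psi\rangle$ preserves the lattice and the half-space $\Omega=\{\ell(v)>0\}$. Its action on the coordinate $v$ is free and proper, with quotient $B\times S^1$. So $\Omega/\Pi$ is a vector bundle over $B\times S^1$ with fiber coordinate $w$. Define
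\[
\widehat W=\big(\Omega\times\bE^*/\bE^*_\bZ\big)/\Pi,\qquad\lambda=\langle p,dq\rangle.
\]
Let $\pi:\widehat W\to B$ be the map induced by $b=v/\ell(v)$.

\begin{lem}\label{lem:liouville}
$(\widehat W,\lambda)$ is the completion of a Liouville domain $W$ of dimension $4d+4$, with connected boundary and trivial complex tangent bundle.
\end{lem}
\begin{proof}
Choose a $\Gamma$-equivariant family of Euclidean norms $|\cdot|_b$ on $\bR^{d+1}$, parametrized by $b\in\bR^d$. The function $\varrho=\ell(v)^2|w|_b^2$ is $\Pi$-invariant and is proper on $\widehat W$. The Liouville flow scales $p$. It is complete, and its time $t$ map multiplies $\varrho$ by $e^{4t}$. So we may take $W=\{\varrho\leq R\}$ for any $R>0$. Its boundary is a torus bundle over an $S^d$-bundle over $B\times S^1$, hence connected.

The tangent bundle is the complexification of the flat bundle with fiber $\bE$. The generators of the free abelian group $\Pi$ have positive eigenvalues, hence commuting real logarithms. Thus the holonomy deforms to the identity, and the bundle is trivial.
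\end{proof}

\subsection{The Lagrangians}
The map $b\mapsto b\otimes e$, for $\ell(b)=1$, embeds $B$ in $\Omega/\Pi$. Its tangent space is the rational subspace $\bE_0=\ker\ell\otimes e\cong\bR^d$, with lattice $\bZ^d$. For $t\in\bR$ define
\[
L_t=\big\{(b\otimes e,q):\ q|_{\bE_0}\equiv t\beta(b)\bmod\bZ^d\big\}/\Gamma.
\]
This is a $T^{d+2}$-bundle over $B$. It is Lagrangian, being a conormal bundle translated by a closed $1$-form. We take $R$ so large that all the $L_t$ lie in the interior of $W$.

Let $L=L_0$ and $\alpha=\pm\pi^*\beta$. Since $\alpha$ is pulled back from $\Omega/\Pi$, its flow translates each torus fiber and is complete. With the appropriate sign, $\phi_\alpha^t(L)=L_t$. The bundle $TL_t$ is an extension of the pullbacks of the flat bundles on $B$ with fibers $\bE_0$ and $(\bE/\bE_0)^*$. Both are trivial, as in Lemma \ref{lem:liouville}. Trivializing them gives orientations and spin structures on the $L_t$ which are preserved by fiberwise translations. We use trivial local systems.

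In the universal cover $\Omega\times\bE^*$, the lifts of $L_t$ are the contractible sets
\begin{equation}\label{eq:lifts}
\{(b\otimes e,q):\ q|_{\bE_0}=t\beta(b)+m\},\qquad m\in\bZ^d,
\end{equation}
and their images under powers of $\psi$. Different powers give different values of $\ell(v)$. In particular $\pi_2(\widehat W,L_t)=0$, so each $L_t$ is a brane.

\begin{prop}\label{prop:ranks}
The groups $HF(L,L_t)$ in $\widehat W$ have the ranks stated in Theorem \ref{thm:counter}.
\end{prop}
\begin{proof}
The intersection $L\cap L_t$ is the part of $L$ lying over $\{b:t\beta(b)\in\bZ^d\}$. It is empty unless $t\in\bZ$.

Let $\mathrm{Nil}$ be the mapping torus of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $T^2$, which has Betti numbers $1,2,2,1$. The generator $x\mapsto x+1$ of $\Gamma$ acts on $\bE/\bE_0\cong\bR\oplus\bR^{d+1}$ by an elementary matrix. So the part of $L$ over an $x$-circle is $\mathrm{Nil}\times T^d$. If $d=1$ and $t\in\bZ$, then $L_t=L$ as branes, and $HF(L,L)\cong H^*(\mathrm{Nil}\times S^1)$ has rank $12$.

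Now let $d=2$ and $t\in\bZ\setminus\{0\}$. The intersection lies over the $2|t|$ circles on which $2ty\in\bZ$. It is clean, and each component $Q$ is a copy of $\mathrm{Nil}\times T^2$. By \eqref{eq:lifts}, a lift of $L$ and a lift of $L_t$ are exact and have connected or empty intersection. The action is constant on that intersection. After a sufficiently small Hamiltonian perturbation, every Floer strip therefore has arbitrarily small energy, and stays near one component. Thus $HF(L,L_t)$ is the direct sum of the local Floer cohomologies of the components \cite{Po}.

Near the component $Q$ over $y=y_0$, the brane $L_t$ is obtained from $L$ by fiberwise translation by $df$, where $f=-t(y-y_0)^2$. Replacing $f$ by $sf$, for $0<s\leq1$, keeps $Q$ an isolated clean intersection and respects the spin structures. So it does not change the local Floer cohomology. For small $s$, this group is the local Morse cohomology of a Morse--Bott extremum along the two-sided hypersurface $Q\subset L$. Up to shift it is $H^*(Q)$, of rank $24$. The total rank is $48|t|$.
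\end{proof}

\section{Closed negatively monotone examples}\label{sec:closed}

\begin{prop}\label{prop:cap}
Let $(W,\lambda)$ be a Liouville domain of dimension $2n\geq6$, with connected boundary and trivial complex tangent bundle, and let $a\in H^1(W,\bZ)$. After $\lambda$ is multiplied by a positive constant, $W$ embeds in a closed symplectic $2n$-manifold $(M,\omega)$ such that:
\begin{enumerate}
\item $[\omega]=-c_1(M)$ in $H^2(M,\bR)$;
\item $a$ extends to $M$;
\item the relative class $[\omega,\lambda]\in H^2(M,W;\bR)$ vanishes on $\pi_2(M,W)$.
\end{enumerate}
\end{prop}

We first enlarge $W$ until its boundary has a Stein filling, following the strategy of \cite{CoE,La}. We then embed that filling in a complete intersection in an abelian variety, and exchange the two fillings. We need two flexibility theorems.

\begin{fact}[Eliashberg, {\cite[Theorems 13.1 and 13.5]{CE}}]\label{fact:eliashberg}
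Let an almost complex cobordism of dimension $2n\geq6$ be built from handles of index at most $n$ on a contact (possibly empty) negative boundary. Then it carries a Weinstein structure which extends that contact structure and lies in the given homotopy class. Every Weinstein domain is Weinstein homotopic to a Stein domain.
\end{fact}

\begin{fact}[Lazarev, {\cite[Theorem 1.8]{La}}]\label{fact:lazarev}
Two almost contactomorphic closed contact manifolds of dimension at least $5$ are the negative ends of smoothly trivial Weinstein cobordisms with contactomorphic positive ends.
\end{fact}

\begin{lem}\label{lem:enlarge}
$W$ is a Liouville subdomain and a retract of a Liouville domain $V$ whose boundary is contactomorphic to that of a Stein domain $V'$. Both $V$ and $V'$ have trivial complex tangent bundle.
\end{lem}
\begin{proof}
Frame $W$ by a complex trivialization. Take a handle decomposition ordered by index, and let $P_2$ be the union of the handles of index at most $n$. Its boundary $\Sigma$ is connected. Remove the interior of the second copy of $P_2$ from the double $\partial(W\times[0,1])$, and call the result $P_1$. Then $P_1$ is obtained from $W$ by attaching handles of index less than $n$, and it folds onto $W$. The framing of $W\times[0,1]$ gives a stable framing of $P_1$, and $P_1,P_2$ have the same stably framed boundary $\Sigma$.

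The sum $\chi(P_1)+\chi(P_2)=2\chi(W)$ is even. A connected sum with $S^n\times S^n$ adds two $n$-handles and changes $\chi$ by $2(-1)^n$. Taking such sums on $P_1\setminus W$ or on $P_2$, we arrange that $\chi(P_1)=\chi(P_2)$, keeping the other properties. As the handles have index at most $n$, the stable framings come from framings of $P_1$ and $P_2$, the first of which extends that of $W$.

The two resulting framings of $T\Sigma\oplus\bR$ differ by a stably trivial map $\Sigma\to SO(2n)$. Up to homotopy, such a map is supported in a ball, where it represents a multiple $j[TS^{2n}]\in\pi_{2n-1}SO(2n)$. It changes the degree of the outward normal $\Sigma\to S^{2n-1}$ by $\pm2j$. By the Poincar\'e--Hopf theorem the two degrees are $\chi(P_1)$ and $\chi(P_2)$, so $j=0$. Thus the almost contact structures induced on $\Sigma$ are homotopic.

Fact \ref{fact:eliashberg} makes $P_1$ a Liouville domain containing $W$, and $P_2$ a Weinstein domain. Attach the cobordisms of Fact \ref{fact:lazarev} to obtain $V$ and $V'$, and deform $V'$ to a Stein domain.
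\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Take $V,V'$ as in Lemma \ref{lem:enlarge}. Extend $a$ to $V$ by the retraction, and trivialize the canonical bundle of $V$. Since $V'$ is Stein and $n\geq3$, the map $H^1(V',\bZ)\to H^1(\partial V',\bZ)$ is onto. So both $a$ and the trivialization extend from $\partial V=\partial V'$ to $V'$.

\emph{Step 1: equations for $V'$.}
Write $V'=\{\varphi\leq0\}$, a regular sublevel set of a strictly plurisubharmonic function on a Stein manifold $S$ which deformation retracts to $V'$. By the Oka--Grauert principle, $TS$ is holomorphically trivial and $a$ is represented by a holomorphic map $S\to\bC^*$. Use this map as the first coordinate of a proper embedding $S\subset\bC^*\times\bC^{N-1}$. After increasing $N$, the conormal bundle is trivial. By Cartan's Theorem B, any holomorphic frame of it has the form $df_1,\dots,df_r$, where $r=N-n$ and the $f_i$ are holomorphic functions vanishing on $S$.

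Dividing $\Upsilon=d\log w_1\wedge dw_2\wedge\dots\wedge dw_N$ by $df_1\wedge\dots\wedge df_r$ trivializes the canonical bundle of $S$. Multiplying the first vector of the frame by an invertible holomorphic function, we arrange that this trivialization is in the homotopy class chosen above.

Choose compact sets $\Delta_0\subset\operatorname{int}\Delta$ in $\bC^*\times\bC^{N-1}$, each a product of a round annulus and discs, with $V'\subset\operatorname{int}\Delta_0$. Near $\Delta$, the function $\varphi$ has a strictly plurisubharmonic extension $\Phi$. Indeed, let $h_j$ run over generators of the ideal of $S$ near $\Delta$ and their products with the coordinates. The Levi form of $\sum|h_j|^2$ is non-negative, and vanishes only on $TS$. Add a large multiple of this function to any smooth extension of $\varphi$.

\emph{Step 2: an abelian variety.}
Divide $\bC^*$ and each factor $\bC$ by lattices so sparse that $\Delta$ embeds in the quotient $A=E_1\times\dots\times E_N$, a product of elliptic curves. Since $\pi_1(\Delta)\to\pi_1(A)$ is injective,
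\begin{equation}\label{eq:pi2}
\pi_2(A,\Delta)=0.
\end{equation}
Choose $o_j\in E_j$ outside the projection of $\Delta$. Let $\Theta$ be the ample divisor with complement $A^\circ=\prod(E_j\setminus o_j)$, and let $\vartheta\in H^2(A,\Delta)$ be its dual class. The factors of $\Delta_0$ and $\Delta$ have connected complements in the $E_j$. By Runge's theorem, $\Delta_0$ and $\Delta$ are convex with respect to the regular functions on $A^\circ$. By the Oka--Weil theorem, functions holomorphic near $\Delta$ are uniform limits on $\Delta$ of regular functions.

By convexity there are regular functions $g_l$ with $\sum|g_l|^2<1$ on $\Delta_0$ and $\sum|g_l|^2>2$ on $\partial\Delta$. After adding small functions to the list, we may assume that $1$ and the $g_l$ span $H^0(A,\cO(k\Theta))$ for some $k\geq3$. Put $u=\log(1+\sum|g_l|^2)-\log\frac52$. For large $C$, let $\Psi$ be a regularized maximum of $\Phi$ and $Cu$ on $\Delta$, and let $\Psi=Cu$ outside $\Delta$. Then $\Psi$ is smooth and strictly plurisubharmonic on $A^\circ$, and equals $\Phi$ on $\Delta_0$. The form $\omega_A=dd^c\Psi$ extends to a K\"ahler form on $A$. By the Poincar\'e--Lelong formula, $[\omega_A,d^c\Psi]=c\vartheta$ for some $c>0$.

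\emph{Step 3: a complete intersection.}
Approximate the $f_i$ on $\Delta$ by generic elements $s_i\in H^0(A,\cO(m\Theta))$, with $m$ large. By Bertini's theorem they cut out a smooth subvariety $X\subset A$. Near $V'$, the conditions $(1-t)f_i+ts_i=0$ and $\Psi\leq0$ define a family of Stein domains, from $V'$ to a domain $V''\subset X\cap\Delta$. By Gray's theorem, $\partial V''$ is contactomorphic to $\partial V$.

The residue of $\Upsilon/(s_1\cdots s_r)$ is a holomorphic $n$-form on $X$ with divisor $rm\Theta|_X$. On $V''$ it gives our chosen homotopy class of trivializations. The relative first Chern class is therefore $c_1(X,V'')=-rm\vartheta|_X$.

\emph{Step 4: exchanging the fillings.}
Scale down the Liouville form of $V$ and add a piece of symplectization, so that its boundary contact form equals that of $V''$. Put
\[
M=V\cup(X\setminus\operatorname{int}V'').
\]
The inclusion $\partial V''\to\Delta\simeq S^1$ represents $a$, so it extends to a map $V\to\Delta$ representing $a$. Together with the inclusion of $X\setminus V''$, this defines $F:(M,V)\to(A,\Delta)$. By excision,
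\[
[\omega,\lambda]=cF^*\vartheta,\qquad c_1(M,V)=-rmF^*\vartheta.
\]
Rescaling $\omega$ gives (1). The generator of $H^1(\Delta)$ extends to $A$, which gives (2). Finally, (3) follows from \eqref{eq:pi2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The Liouville case is Proposition \ref{prop:ranks}. For the closed case, apply Proposition \ref{prop:cap} to the domain of Lemma \ref{lem:liouville} and $a=[\pi^*\beta]$, rescaling $\alpha$ along with $\lambda$. Property (3) implies $\omega|_{\pi_2(M)}=0$. By (2), $\alpha$ extends to a closed $1$-form on $M$, and we still have $\phi^t_\alpha(L)=L_t\subset W$.

Use almost complex structures of contact type near $\partial W$, and Hamiltonian perturbations supported in the interior of $W$. Let $u$ be a holomorphic disc or Floer strip with boundary on the Lagrangians $L_t$. Moving $\partial W$ slightly, assume that $u$ is transverse to it, and let $u'$ be the part of $u$ outside $W$. By (3), the area of $u'$ equals $\int_{\partial u'}\lambda$. The contact type condition makes this integral non-positive \cite[Lemma 7.2]{AbS}. So $u$ lies in $W$.

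Since $\pi_2(W,L_t)=0$, no $L_t$ bounds a non-constant disc for such an almost complex structure $J$. It follows that $L_t$ bounds no disc for any $(\phi^s_\alpha)_*J$ either, so we may compute with $J$ on both branes. The Floer complexes in $M$ are then those in $\widehat W$, and Proposition \ref{prop:ranks} gives their cohomology.
\end{proof}

\appendix
\section{Affinoid domains and constructible sets}\label{sec:appendix}
The rings $R_\epsilon$ are regular Noetherian Jacobson domains whose maximal ideals are the points of $S_\epsilon$, and $R_\epsilon\to R_0$ is flat \cite{BGR}. A non-zero element of $R_0$, scaled to have Gauss norm $1$, reduces to a non-zero Laurent polynomial over $\bC$. So $(\bC^*)^b$ is dense in $\Spec R_0$. In the same way, every coset $zU\subset S_\epsilon$ is dense in $\Spec R_\epsilon$.

Call a subset of $S_\epsilon$ \textbf{constructible} if it is a finite Boolean combination of zero sets of elements of $R_\epsilon$. Call a map from $S_\epsilon$ to a variety \textbf{tame} if it is a tuple of elements of $R_\epsilon$ followed by a constructible map. Two tame maps agree on a constructible set. The first lemma plays the role of the semicontinuity statement in \cite[Appendix A]{K}.

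\begin{lem}\label{lem:transfer}
Let $\epsilon>0$. A constructible subset of $S_\epsilon$ which contains $U$ contains $S_\delta$ for some $\delta>0$.
\end{lem}
\begin{proof}
The complement is a finite union of sets $V(\mathfrak p)\setminus V(g)$, with $\mathfrak p$ prime and $g\notin\mathfrak p$. By flatness, $g$ is not a zero divisor in $R_0/\mathfrak pR_0$. By hypothesis it vanishes at every point of this affinoid algebra, so it is nilpotent. Hence $\mathfrak pR_0=R_0$.

Write $1=\sum u_if_i$ with $f_i\in\mathfrak p$ and $u_i\in R_0$. Approximating the $u_i$ by Laurent polynomials, we obtain $f\in\mathfrak p$ with $1-f=\sum c_vz^v$ and $\min_v\val c_v>0$. The function $\nu\mapsto\min_v(\val c_v+\langle\nu,v\rangle)$ is finite and concave near $0$, hence continuous there. So it is positive on some cube $[-\delta,\delta]^b$, and $f$ has no zero on $S_\delta$.
\end{proof}

\begin{lem}\label{lem:tame}
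Let $\epsilon\geq0$, and let $g$ be a tame map from $S_\epsilon$ to an algebraic group, with $g(uz)=g(u)g(z)$ for all $u\in U$ and $z\in S_\epsilon$. Then $g$ is induced by a morphism of $\Lambda$-schemes from $\Spec R_\epsilon$.
\end{lem}
\begin{proof}
The image of the tuple defining $g$ has irreducible closure. By Fact \ref{fact:constructible}(1), $g$ is a morphism on a non-empty open set $O\subset\Spec R_\epsilon$. The functional equation makes it a morphism on each translate $uO$. These translates cover, because every coset of $U$ meets $O$. The morphisms agree at the closed points of the overlaps, so they glue.
\end{proof}

\begin{thebibliography}{AFOOO}
\bibitem[Ab]{Ab} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010).
\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.
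\bibitem[AbS]{AbS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).
\bibitem[AuS]{AS} D. Auroux and I. Smith, \emph{Fukaya categories of surfaces, spherical objects, and mapping class groups}, arXiv:2006.09689.
\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS, 2012.
\bibitem[CoE]{CoE} J. Conway and J. Etnyre, \emph{Contact surgery and symplectic caps}, arXiv:1811.00387.
\bibitem[CS]{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993).
\bibitem[Ga]{Ga} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.
\bibitem[Hu]{Hu} Y. Huang, \emph{A dynamical construction of Liouville domains}, arXiv:1910.14132.
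\bibitem[K1]{K} Y. B. Kartal, \emph{Algebraic sheaves of Floer homology groups via algebraic torus actions on the Fukaya category}, arXiv:2109.12256.
\bibitem[K2]{Kp} Y. B. Kartal, \emph{Iterations of symplectomorphisms and $p$-adic analytic actions on the Fukaya category}, arXiv:2008.08566.
\bibitem[La]{La} O. Lazarev, \emph{Maximal contact and symplectic structures}, arXiv:1810.11728.
\bibitem[LM]{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997).
\bibitem[Ma]{Ma} D. Marker, \emph{Model theory: an introduction}, Springer, 2002.
\bibitem[Mi]{Mi} Y. Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995).
\bibitem[Po]{Po} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, AMS, 1999.
\bibitem[Se1]{SeB} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.
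\bibitem[Se2]{Se} P. Seidel, \emph{Abstract analogues of flux as symplectic invariants}, arXiv:1108.0394.
\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
\bibitem[Ye]{Ye} A. Yekutieli, \emph{The derived Picard group is a locally algebraic group}, Algebr. Represent. Theory 7 (2004).
\end{thebibliography}
\end{document}
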